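\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\renewcommand{\labelenumi}{\textup{(\alph{enumi})}}
\newcommand{\f}{\varphi}
\newcommand{\F}{\Phi}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\dist}{\Delta}
\newcommand{\Fatou}{\mathcal{F}}
\newcommand{\mG}{\hat{g}_{\Phi}}

\begin{document}

\title[A Schwarz Lemma and Nonarchimedean Green Functions]
{A Schwarz Lemma and Nonarchimedean Green Functions on Projective Space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\f$ be an endomorphism of $\PP^N$ of degree at least two over a
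complete, algebraically closed nonarchimedean field. Kawaguchi and
Silverman showed that its Green function is H\"older continuous, is
locally constant exactly on the Fatou set, and detects good reduction
along orbits, and that the iterates of $\f$ are locally uniformly
Lipschitz on the Fatou set. We derive all of this from one elementary
Schwarz lemma for homogeneous polynomial maps. The proof also shows that
the Fatou set is the set of local maxima of the Green function, and it
improves the H\"older exponent.
\end{abstract}

\maketitle

\section*{Introduction}

Let $K$ be a complete, algebraically closed field whose absolute value is
nontrivial and nonarchimedean, and give $K^{N+1}$ the norm
$\|x\|=\max|x_i|$. If $P,Q\in\PP^N(K)$ have lifts $x,y\in K^{N+1}$, their
\emph{chordal distance} is
\[
  \dist(P,Q)=\frac{\max_{i,j}|x_iy_j-x_jy_i|}{\|x\|\cdot\|y\|}\le1.
\]
Fix a morphism $\f:\PP^N_K\to\PP^N_K$ of degree $d\ge2$. Its iterates are
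\emph{equicontinuous at $P$} if
$\sup_n\dist\bigl(\f^n(P),\f^n(Q)\bigr)\to0$ as $Q\to P$. The interior of
the set of such points is the \emph{Fatou set} $\Fatou(\f)$.

A \emph{lift} of $\f$ is a tuple $\F=(\F_0,\ldots,\F_N)$ of forms of
degree $d$ that defines $\f$. It determines the (\emph{modified})
\emph{Green function}
\begin{equation}
  \label{eqn:green}
  \mG(P)=\lim_{n\to\infty}\frac1{d^n}\log\|\F^n(x)\|-\log\|x\|,
\end{equation}
in which, by homogeneity, any lift $x$ of $P$ may be used. We call $x$
\emph{normalized} if $\|x\|=1$, and we call $\F$ \emph{minimal} if its
largest coefficient has absolute value $1$. The map $\f$ has \emph{good
reduction at $P$} if $\|\F(x)\|=1$ when $\F$ is minimal and $x$ is
normalized. Our purpose is to give a short proof of the following theorem
\cite[Theorem~1]{KS}.

\begin{theorem}[Kawaguchi--Silverman]
\label{thm:main}
Let $\f:\PP^N_K\to\PP^N_K$ be a morphism of degree $d\ge2$ with lift $\F$.
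\begin{enumerate}
\item
$\mG$ is H\"older continuous for the chordal distance.
\item
A point lies in $\Fatou(\f)$ if and only if $\mG$ is constant near it.
\item
A point lies in $\Fatou(\f)$ if and only if it has a neighborhood $U$ on
which, for some constant $L$,
\[
  \dist\bigl(\f^n(Q),\f^n(R)\bigr)\le L\,\dist(Q,R)
  \qquad(Q,R\in U,\ n\ge0).
\]
\item
If $\F$ is minimal, then the zeros of $\mG$ are the points $P$ such that
$\f$ has good reduction at $\f^n(P)$ for all $n\ge0$. They form an open
subset of $\Fatou(\f)$.
\end{enumerate}
\end{theorem}

Since $(a\F)^n=a^{1+d+\cdots+d^{n-1}}\F^n$, replacing $\F$ by $a\F$ adds
the constant $\log|a|/(d-1)$ to $\mG$. So (a)--(c) do not depend on the
lift, while (d) needs the normalization that we have stated, as in
\cite[Proposition~32]{KS}. \emph{We assume from now on that $\F$ is
minimal.}

The proof in \cite{KS} rests on three separate estimates. A Lipschitz
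bound for $\f$ comes from an ideal of $2\times2$ minors
\cite[Theorem~10]{KS}. A Lipschitz bound for $\log\|\F\|$, together with
its local constancy, comes from a Taylor expansion
\cite[Theorem~13]{KS}. A bound for the minors of a family of analytic
functions \cite[Lemmas~22 and~23]{KS} is applied in an affine chart, after
the $\F^n$ have been rescaled using approximations to $\mG(P)$ from the
value group. An optimization with two cases then gives~(a), and a separate
induction gives~(d).

We estimate instead the \emph{relative} error
$\|F(y)-F(x)\|/\|F(x)\|$ of a homogeneous map $F$. This one quantity
controls both the chordal distance between the images and the variation
of $\|F\|$, and it is unchanged when $F$ is rescaled. The resulting
Lemma~\ref{lemma:schwarz}, used for $F=\F$ and for $F=\F^n$, replaces all
three estimates and requires neither charts nor rescaling. Moreover, its
hypothesis is only an \emph{upper} bound for $\|F\|$. It therefore shows
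that every local maximum of $\mG$ is a Fatou point, which makes (d) an
immediate corollary. The only outside theorem in the proof is Hilbert's
Nullstellensatz.

\begin{remark}
Several ingredients are borrowed. The analytic content of
Lemma~\ref{lemma:schwarz} is the classical maximum principle and Cauchy
estimate \cite[\S5.1.4]{BGR}, which are also used in \cite{Hsia,KS}; we
prove the polynomial case that we need. The telescoping series for $\mG$,
its use in showing that $\mG$ is locally constant on $\Fatou(\f)$, and the
idea of bounding $\F^n$ by means of $\mG$ are all in \cite{KS}. They are
modeled on the complex theory, for which see \cite{Sibony}. For~(a), we
discard the initial terms of the series as Gauthier does in
\cite[\S3.2]{Gauthier}, where the first two estimates of \cite{KS} are
retained.

There is related work on Berkovich spaces. Chambert-Loir \cite{CL}
generalizes the local constancy of $\mG$ on the Fatou set, and
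Rodr\'iguez V\'azquez \cite{RV} characterizes the locus where the Green
function is strongly pluriharmonic by a form of equicontinuity. Our
contribution is the reduction of Theorem~\ref{thm:main} to one lemma,
along with the local maximum criterion, which we have not seen stated
elsewhere.
\end{remark}

Section~\ref{section:schwarz} contains the Schwarz lemma, and
Section~\ref{section:green} applies it to $\F$ and its iterates. We read
off part~(a) of Theorem~\ref{thm:main} in Section~\ref{section:holder} and
parts (b)--(d) in Section~\ref{section:fatou}.
Section~\ref{section:constants}, which is not needed for the proof,
compares our constants with those of \cite{KS}.

\section{A Schwarz lemma for the chordal metric}
\label{section:schwarz}

We first express the chordal distance as a relative error between lifts.

\begin{lemma}
\label{lemma:lifts}
Let $P,Q\in\PP^N(K)$ and let $x$ be a lift of $P$. Then
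\[
  \dist(P,Q)\le\frac{\|y-x\|}{\|x\|}
  \qquad\text{for every lift $y$ of $Q$.}
\]
If $x$ is normalized, then equality holds for some normalized $y$.
\end{lemma}

\begin{proof}
The inequality follows from
$x_iy_j-x_jy_i=(x_i-y_i)y_j-(x_j-y_j)y_i$. Now let $x$ and $z$ be
normalized lifts of $P$ and $Q$. If $\dist(P,Q)=1$, take $y=z$. Otherwise
choose $k$ with $|x_k|=1$. Then
\[
  \|x_kz-z_kx\|\le\dist(P,Q)<1=\|x_kz\|,
\]
so $|z_k|=1$, and we take $y=x_kz/z_k$.
\end{proof}

Choosing such lifts of $Q$ and $R$ for the same $x$ shows that
$\dist(Q,R)\le\max\{\dist(P,Q),\dist(P,R)\}$. Thus $\dist$ is an
ultrametric, and any point of the disk
$\bar D_r(P)=\{Q:\dist(P,Q)\le r\}$ may serve as its center. We always
take the radius $r$ in $|K^*|\cap(0,1]$, a set that contains arbitrarily
small numbers.

\begin{definition}
If $F$ is a lift of a nonconstant morphism $f:\PP^N_K\to\PP^N_K$, we put
$\|F\|_P=\|F(x)\|$, where $x$ is any normalized lift of $P$.
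\end{definition}

\begin{lemma}[Schwarz Lemma]
\label{lemma:schwarz}
With $f$ and $F$ as above, suppose that $M\ge1$ and that
\[
  \|F\|_R\le M\|F\|_P\qquad\text{for all $R\in\bar D_r(P)$.}
\]
Then the following hold for every $Q\in\PP^N(K)$.
\begin{enumerate}
\item
$\dist\bigl(f(P),f(Q)\bigr)\le(M/r)\,\dist(P,Q)$.
\item
If $\dist(P,Q)<r/M$, then $\|F\|_Q=\|F\|_P$.
\end{enumerate}
\end{lemma}

\begin{proof}
We may assume that $Q\in\bar D_r(P)$, since otherwise (a) is trivial and
(b) is vacuous. Fix a normalized lift $x$ of $P$ and $b\in K$ with
$|b|=r$, and consider the polynomial map $E(u)=F(x+bu)$ for $\|u\|\le1$.
The vector $x+bu$ has norm at most $1$, and by Lemma~\ref{lemma:lifts} it
is either zero or a lift of a point of $\bar D_r(P)$. Hence
$\|E(u)\|\le M\|F(x)\|$.

Let $a$ be a coefficient of $E$ of largest absolute value. The reduction
of $a^{-1}E$ is a nonzero polynomial map over the residue field of $K$.
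That field is infinite, so the reduction is nonzero at some point. Lifting
this point gives a $u$ with $\|E(u)\|=|a|$, and therefore
$|a|\le M\|F(x)\|$. Every nonconstant monomial in $u$ has absolute value
at most $\|u\|$, so
\[
  \|E(u)-E(0)\|\le M\|F(x)\|\cdot\|u\|
  \qquad\text{for $\|u\|\le1$.}
\]
Take a normalized lift $y$ of $Q$ with $\|y-x\|=\dist(P,Q)$ and set
$u=(y-x)/b$. We obtain
\[
  \frac{\|F(y)-F(x)\|}{\|F(x)\|}\le\frac Mr\,\dist(P,Q).
\]
This gives (a) by Lemma~\ref{lemma:lifts}. If the right side is less
than $1$, it forces $\|F(y)\|=\|F(x)\|$, which is (b).
\end{proof}

\section{Basic estimates for the Green function}
\label{section:green}

In this section we construct $\mG$ and make our two applications of the
Schwarz lemma.

The forms $\F_j$ vanish simultaneously only at the origin, so the
Nullstellensatz provides polynomial identities $X_i^m=\sum_jA_{ij}\F_j$
for $0\le i\le N$. Evaluating at a normalized $x$, with $i$ chosen so that
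$|x_i|=1$, gives $1\le B\|\F(x)\|$, where $B$ bounds the coefficients of
the $A_{ij}$. Since $\F$ is minimal, we may thus fix $0<c<1$ such that
\begin{equation}
  \label{eqn:c}
  c\le\|\F\|_P\le1\qquad\text{for all $P\in\PP^N(K)$.}
\end{equation}
We put $C=\log(1/c)/(d-1)$.

Homogeneity gives $\|\F^{k+1}\|_P=\|\F^k\|_P^d\cdot\|\F\|_{\f^k(P)}$, so
$d^{-n}\log\|\F^n\|_P$ is the sum of the first $n$ terms of the series
below. By \eqref{eqn:c}, the limit \eqref{eqn:green} therefore exists, and
\begin{equation}
  \label{eqn:series}
  \mG(P)=\sum_{k=0}^\infty\frac{\log\|\F\|_{\f^k(P)}}{d^{k+1}}
  \in[-C,0].
\end{equation}
Splitting the series after $n$ terms yields
\begin{equation}
  \label{eqn:split}
  d^n\mG(P)=\log\|\F^n\|_P+\mG\bigl(\f^n(P)\bigr).
\end{equation}

\begin{proposition}
\label{prop:estimates}
Let $P,Q\in\PP^N(K)$ and let $n\ge0$.
\begin{enumerate}
\item
$\dist\bigl(\f(P),\f(Q)\bigr)\le c^{-1}\dist(P,Q)$.
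\item
If $\dist\bigl(\f^k(P),\f^k(Q)\bigr)<c$ for $0\le k<n$, then
\[
  |\mG(P)-\mG(Q)|\le Cd^{-n}.
\]
\item
If $\mG\le\mG(P)$ on $\bar D_r(P)$, then
\[
  \dist\bigl(\f^n(P),\f^n(Q)\bigr)\le(e^C/r)\,\dist(P,Q).
\]
\end{enumerate}
\end{proposition}

\begin{proof}
(a,b)\enspace
By \eqref{eqn:c}, Lemma~\ref{lemma:schwarz} applies at every point with
$F=\F$, $r=1$ and $M=1/c$. Its first conclusion is (a). Under the
hypothesis of (b), its second conclusion says that the series
\eqref{eqn:series} for $P$ and for $Q$ have the same first $n$ terms.
Both remainders lie in $[-Cd^{-n},0]$.

\noindent(c)\enspace
For $R\in\bar D_r(P)$, formulas \eqref{eqn:series} and \eqref{eqn:split}
give
\[
  \log\|\F^n\|_R\le d^n\mG(R)+C\le d^n\mG(P)+C\le\log\|\F^n\|_P+C.
\]
Now apply Lemma~\ref{lemma:schwarz} with $F=\F^n$ and $M=e^C$.
\end{proof}

\section{H\"older continuity}
\label{section:holder}

The following is an explicit form of Theorem~\ref{thm:main}(a).

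\begin{theorem}
\label{thm:holder}
Let $\alpha=\log d/\log(1/c)$. Then
\[
  |\mG(P)-\mG(Q)|\le dC\,\dist(P,Q)^\alpha
  \qquad\text{for all $P,Q\in\PP^N(K)$.}
\]
\end{theorem}

\begin{proof}
Assume that $P\ne Q$, and let $n\ge0$ be the least integer with
$c^{n+1}\le\dist(P,Q)$. For $0\le k<n$,
Proposition~\ref{prop:estimates}(a) gives
$\dist\bigl(\f^k(P),\f^k(Q)\bigr)\le c^{-k}\dist(P,Q)<c$. Since
$c^\alpha=1/d$, Proposition~\ref{prop:estimates}(b) now gives
\[
  |\mG(P)-\mG(Q)|\le Cd^{-n}=dC(c^{n+1})^\alpha
  \le dC\,\dist(P,Q)^\alpha.\qedhere
\]
\end{proof}

\section{Local maxima, the Fatou set, and good reduction}
\label{section:fatou}

In this section we prove the rest of Theorem~\ref{thm:main}, beginning
with a statement that contains its parts (b) and (c).

\begin{theorem}
\label{thm:fatou}
For $P\in\PP^N(K)$, the following are equivalent.
\begin{enumerate}
\item[\textup{(i)}]
The iterates of $\f$ have a common Lipschitz constant near $P$.
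\item[\textup{(ii)}]
$P\in\Fatou(\f)$.
\item[\textup{(iii)}]
The iterates of $\f$ are equicontinuous at $P$.
\item[\textup{(iv)}]
$\mG$ is constant near $P$.
\item[\textup{(v)}]
$\mG$ has a local maximum at $P$, that is, $\mG\le\mG(P)$ near $P$.
\end{enumerate}
\end{theorem}

\begin{proof}
The implications (i)$\Rightarrow$(ii)$\Rightarrow$(iii) and
(iv)$\Rightarrow$(v) are trivial, and
Proposition~\ref{prop:estimates}(c) gives (v)$\Rightarrow$(iii).

Assume (iii). Then every $Q$ close enough to $P$ satisfies the hypothesis
of Proposition~\ref{prop:estimates}(b) for all $n$, so $\mG(Q)=\mG(P)$.
This is (iv).

Assume (iv), say $\mG$ is constant on $\bar D_r(P)$. Every point of this
disk is a center, so Proposition~\ref{prop:estimates}(c) applies at each
of them with the same $r$. This gives (i), with Lipschitz constant
$e^C/r$.
\end{proof}

\begin{corollary}
\label{cor:good}
We have $\mG(P)=0$ if and only if $\f$ has good reduction at $\f^k(P)$ for
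all $k\ge0$. The zero set of $\mG$ is open and lies in $\Fatou(\f)$.
\end{corollary}

\begin{proof}
The terms of \eqref{eqn:series} are nonpositive, and the $k$th term
vanishes exactly when $\f$ has good reduction at $\f^k(P)$. This proves
the first assertion. A zero of $\mG$ is a maximum, so by
Theorem~\ref{thm:fatou} it lies in $\Fatou(\f)$ and $\mG$ vanishes near
it.
\end{proof}

The corollary is Theorem~\ref{thm:main}(d), so all four parts are now
proved.

\section{Remarks on the constants and the ground field}
\label{section:constants}

We close by checking that the shorter argument also recovers the explicit
forms of Theorem~\ref{thm:main} given in \cite{KS}.

\begin{remark}
Let $\rho$ be the absolute value of the Macaulay resultant of $\F$. By
\cite[Proposition~6(b)]{KSheights}, we have $\rho\le\|\F\|_P$ for all $P$.
If $\rho=1$, then $\mG=0$, and otherwise we may take $c=\rho$. The
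estimate in \cite[Theorem~18]{KS} has exponent $\log d/\log u$ and
constant $(2u/d)\log u$, where $u=\max\{2d,\rho^{-2}\}$. In
Theorem~\ref{thm:holder} the exponent is at least twice as large, and the
constant is $dC\le\log u$. Likewise Proposition~\ref{prop:estimates}(a)
gives the Lipschitz constant $\rho^{-1}$ in place of $\rho^{-2}$. For
$N=1$ this last bound is due to Rumely and Winburn \cite[Theorem~0.1]{RW}.
\end{remark}

\begin{remark}
If $\mG(P)=0$, then $\|\F^n\|_P=1$ for all $n$, so
Lemma~\ref{lemma:schwarz} applies to $\F^n$ with $r=M=1$. Hence $\mG$
vanishes on the whole disk $\{Q:\dist(P,Q)<1\}$. Applying the lemma at
each point of this disk shows that every $\f^n$ is nonexpanding there.
The corresponding disk in \cite[Proposition~32]{KS} has radius $\rho$.
\end{remark}

\begin{example}
\label{example:sharp}
The exponent in Theorem~\ref{thm:holder} cannot be improved as a function
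of $c$ and $d$. Let $0<|t|<1$ and
\[
  \f(z)=(z^d-z)/t,\qquad \F(X,Y)=(X^d-XY^{d-1},\,tY^d).
\]
If $|z|\le1$, then $\|\F\|_z=\max\{|z^d-z|,|t|\}$. The rest of $\PP^1(K)$
is mapped into itself, and $\|\F\|_z=1$ there. So we may take $c=|t|$, and
the fixed point $0$ has $\mG(0)=-C$. Since $|\f(z)|=|z|/c$ for $|z|<1$, a
point with $|z|=c^{n-1/2}$ and $n\ge1$ satisfies $|\f^n(z)|>1$. Its terms
in \eqref{eqn:series} vanish for $k\ge n$, whence
\[
  \mG(z)-\mG(0)\ge Cd^{-n}=Cd^{-1/2}\dist(0,z)^\alpha.
\]
\end{example}

\begin{remark}
We never used completeness, and the Nullstellensatz identities exist over
any field over which the morphism $\f$ is defined. Thus the proof of
Theorem~\ref{thm:main} works over every nontrivially valued nonarchimedean
field with infinite residue field. The theorem fails over $\QQ_p$. Indeed,
with $d=t=p$ the map in Example~\ref{example:sharp} preserves $\ZZ_p$ and
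has $\mG=-C$ there, but $|\f^n(p^n)|=1$, so its iterates are not
equicontinuous at $0$.
\end{remark}

\end{document}
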